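# Line geometry and hyperbolic dispersion laws: media without optic axes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The passage from a linear constitutive law to its Fresnel surface is examined for general real laws, skewon included, under the requirement that all frequencies be real. These hyperbolic laws are shown to contain an open subset of the 36-dimensional space of laws. Their interior consists precisely of the media with no optic axis. Such media are constructed explicitly, and every strictly nested pair of light cones is realized by one of them. They exist in every spacetime dimension, whereas skewon-free ones exist only in dimensions 3, 5, and 9. In four dimensions, positive energy forces optic axes. A count of flat pencils of lines then shows that the hyperbolic laws of positive energy form a set of dimension exactly 32.

**Table of contents**

1. Introduction
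2. Wave motion in a linear medium
3. Media without optic axes
4. Media with positive energy
5. Summary

**1. Introduction.** Ever since Hamilton predicted conical refraction, the singular points of Fresnel's surface have been central to crystal optics. Bateman [**1**] recognized that the wave surface of a symmetric constitutive law is a Kummer surface. Delphenich [**2**] developed this in pre-metric electromagnetism: the symmetric part of a linear law defines a quadratic line complex, whose singularity surface gives the dispersion law. The correspondence was pursued further in [**3**], and Favaro and Hehl [**4**] found a medium with sixteen real singular points. Valero [**5**] showed that the four singular points of a biaxial crystal are forced by an Euler number.

All of these Kummer surfaces belong to laws whose antisymmetric part, the *skewon*, vanishes. The skewon accounts for 15 of the 36 components, and its effects are much less well understood. Obukhov and Hehl [**6**] compared a real skewon to absorption, since it opens holes in the Fresnel surface in which the frequencies are complex. Special families escape this. Itin [**7**] studied one with two Lorentzian cones, which always touch along optic axes. Lindell and Wallén introduced the generalized Q-media, whose dispersion law factors into two quadrics [**8, 9**]. Perlick [**10**] asked which laws give a well-posed initial-value problem and characterized the symmetric hyperbolic ones. Skewon-free laws were classified by their causal structure in [**11**], and those with two light cones by Dahl [**12**].

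We shall extend the study of the dispersion law to the full constitutive law and determine how large the set of hyperbolic laws is. The main results are as follows.

* The hyperbolic laws have non-empty interior, which consists exactly of the hyperbolic laws without optic axes (Theorems 1 and 2). Thus conical refraction is not a necessary feature of real birefringent media, and undamped propagation can survive every small change of all 36 components.
* Every strictly nested pair of light cones is a dispersion law (Theorem 3).
* Hyperbolic media without optic axes exist in every dimension. If they must be skewon-free, or have positive energy, they exist only in spacetime dimensions 3, 5, and 9 (Theorem 4).
* In four dimensions, the hyperbolic laws of positive energy form a set of dimension exactly 32, which is a smooth manifold near every biaxial crystal (Theorems 5 and 6).

Complex coefficients, such as those of optical activity, are known to separate the two sheets [**13**]. We know of no earlier real, local law that does so, and of no earlier determination of these dimensions.

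Three ideas are borrowed. The examples are built on generalized Q-media. Section 4 uses the Euler number as in [**5**]. It also uses the persistence of conical points under hyperbolic perturbation, which goes back to John and Hörmander [**14**].

**2. Wave motion in a linear medium.**

*a. The dispersion polynomial.* Let space be $\mathbb R^d$, $d\ge2$, with an auxiliary Euclidean product. Put $m=d-1$ and $\tau=-dt$. We write covectors and 2-forms on spacetime as

$$k=\omega\tau+\mathbf k\in\Lambda^1,\qquad F=\tau\wedge E+B\in\Lambda^2 .$$

A *law* is a real bilinear functional

$$C(F',F)=E'\cdot D-B'\cdot H,$$

in which $D$ and $H$ depend linearly upon $F$. Its skewon is $C_-(F',F)=\frac12[C(F',F)-C(F,F')]$.

We assume that the block $\varepsilon:E\mapsto D$ is invertible, which says that the hyperplanes $t=$ const. are non-characteristic. One can then use $u=(D,B)$ as coordinates and write $(E,H)=Nu$. The entries of $N$ are coordinates on the open set of such laws, and

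$$u'\cdot Nu-u\cdot Nu'=-2C_-(F',F).\tag{2.1}$$

The law has *positive energy* if $u\cdot Nu=E\cdot D+H\cdot B>0$ for all $u\ne0$. These laws form an open set $\mathcal P$, on which the skewon is unrestricted.

The amplitude of a plane wave satisfies

$$k\wedge F=0,\qquad C(k\wedge a',F)=0\quad\text{for all }a'\in\Lambda^1.\tag{2.2}$$

Let $\iota_{\mathbf k}$ be the adjoint of $\mathbf k\wedge\cdot\,$, and put $J(E,H)=(\iota_{\mathbf k}H,\ \mathbf k\wedge E)$. For $\mathbf k\neq0$, the operator $J$ is symmetric, and its image is the $2m$-dimensional space

$$W=\{(D,B):\ \mathbf k\cdot D=0,\ \mathbf k\wedge B=0\}.$$

When $|\mathbf k|=1$, $J^2$ is the orthogonal projection onto $W$. Equations (2.2) say that $u\in W$ and $Lu=\omega u$, where $L=L(\mathbf k)=JN|_W$. The *dispersion polynomial* is

$$P(k)=\det(\omega-L(\mathbf k)),$$

and its zero locus is the *Fresnel surface*.

Let $C_s(k)$ be the matrix of $C(k\wedge a',k\wedge a)$ on spatial covectors $a',a$. Then

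$$\det C_s(k)=\det\varepsilon\cdot\omega^2P(k),\tag{2.3}$$

so for $d=3$, $P$ is the usual Tamm–Rubilar quartic, made monic in $\omega$. To see this, put $q=d(d-1)/2$ and consider the map $(E,B)\mapsto(\omega D-\iota_{\mathbf k}H,\ \omega B-\mathbf k\wedge E)$. Its determinant is

$$\det\varepsilon\,\det(\omega-JN)=\det\varepsilon\cdot\omega^{d+q-2m}P .$$

Eliminating $B=\mathbf k\wedge E/\omega$ shows that it also equals $\omega^{q-d}\det C_s(k)$.

*b. Hyperbolic laws.* A law is *hyperbolic* if all roots $\omega$ of $P$ are real for all real $\mathbf k$. It is *strictly hyperbolic* if they are also distinct for $\mathbf k\ne0$. We denote these two sets by $\mathcal H$ and $\mathcal S$.

An *optic axis* is a direction $\mathbf k$ with a multiple root. For a hyperbolic law, the multiple roots are precisely the real singular points of the Fresnel surface. Indeed, suppose that a root $\omega_0$ has multiplicity $r\geq2$ and that $P$ has a non-zero derivative there along some spatial line with parameter $s$. The nearby roots then satisfy $(\omega-\omega_0)^r\sim\text{const.}\cdot s$, and they cannot all be real for both signs of $s$.

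**Theorem 1:**

*The interior of $\mathcal H$ is $\mathcal S$.*

Proof: The set $\mathcal S$ is open, since simple real roots persist and the unit sphere is compact.

Conversely, let $C\in\mathcal H$ have a multiple root $\omega$ at $\mathbf k$. Triangularize $L(\mathbf k)$ so that it begins with the block $\begin{pmatrix}\omega&p\\0&\omega\end{pmatrix}$. Replace that block by $\begin{pmatrix}\omega&p'\\-sp'&\omega\end{pmatrix}$, with $p'\ne0$ near $p$ and $s>0$ small. This produces non-real eigenvalues. Since $J$ is invertible on $W$, the linear map $N\mapsto L(\mathbf k)$ is onto $\operatorname{End}W$. Hence the change is produced by an arbitrarily small change of the law. ∎

*c. The polarization bundle.* For $|\mathbf k|=1$, define $b(u',u)=u'\cdot Ju$ on $W$. This symmetric form has signature $(m,m)$ and vanishes on the subspace $D=0$. Moreover,

$$b(u',Lu)=u'\cdot Nu.\tag{2.4}$$

**Lemma 1:**

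*Suppose that* (i) *$C$ has positive energy, or that* (ii) *$C$ is skewon-free and strictly hyperbolic. Then $W$ has a smooth $L$-invariant subbundle $U$ over $S^m$ on which $b$ is positive definite, and $u\mapsto D$ is an isomorphism $U\to TS^m$.*

*In case* (i), *$L$ has no eigenvalue with zero real part, and $U$ is the sum of the generalized eigenspaces for the eigenvalues with positive real part.*

Proof: (i) We use Lyapunov's inertia argument. Along a non-zero orbit of $\dot u=-Lu$, (2.4) gives $\frac{d}{ds}b(u,u)=-2u\cdot Nu<0$. There are therefore no constant or periodic orbits, and so no eigenvalues with zero real part. Orbits in $U$ tend to zero, so $b>0$ on $U$. Reversing $s$ gives $b<0$ on the complementary invariant subspace. The signature then forces $\dim U=m$.

(ii) By (2.1) and (2.4), $L$ is self-adjoint for $b$. Its eigenlines are therefore mutually orthogonal and non-null. The sign of $b$ on each is constant over the connected sphere. Let $U$ be the sum of the $m$ positive ones.

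In both cases, $U$ meets the null subspace $D=0$ trivially. Hence it projects isomorphically onto $\mathbf k^\perp$. ∎

**3. Media without optic axes.**

*a. A dispersion formula.* Let $Q$ be an invertible bilinear form on $\Lambda^1$, not necessarily symmetric, and put

$$(Q\wedge Q)(x'\wedge y',x\wedge y)=Q(x',x)Q(y',y)-Q(x',y)Q(y',x).$$

Given linear functionals $\mathsf A_j,\mathsf B_j$ on $\Lambda^2$, we consider the law

$$C(F',F)=-(Q\wedge Q)(F',F)+\sum_{j=1}^r\mathsf A_j(F')\,\mathsf B_j(F).\tag{3.1}$$

Put $h=-Q(k,k)$. Let $\alpha_j$ and $\beta_j$ be the column vectors that represent $a\mapsto\mathsf A_j(k\wedge a)$ and $a\mapsto\mathsf B_j(k\wedge a)$. The case $d=3$, $r=1$ of the following formula is known [**8, 9**].

**Lemma 2:**

$$\det C_s(k)=-\omega^2\det Q\cdot h^{m-r}\det\big(h\delta_{ij}+\beta_i^TQ^{-1}\alpha_j\big)_{i,j\le r}.\tag{3.2}$$

Proof: Put $Z=hQ+\sum\alpha_j\beta_j^T$. Then

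$$C(k\wedge a',k\wedge a)=Z(a',a)+Q(a',k)Q(k,a).$$

Since $\alpha_j$ and $\beta_j$ annihilate $k$, one has $Z(k,k)=-h^2$, $Z(k,a)=hQ(k,a)$, and $Z(a',k)=hQ(a',k)$. Assume $h\omega\neq0$, and use the basis that consists of $k$ and the spatial covectors. The Schur complement of $Z(k,k)$ is then $C_s(k)$, so $\omega^2\det Z=-h^2\det C_s(k)$. On the other hand,

$$\det Z=h^{d+1-r}\det Q\,\det(h\delta_{ij}+\beta_i^TQ^{-1}\alpha_j).$$

This proves (3.2) for generic $k$, hence identically. ∎

The leading coefficient of (3.2) in $\omega$ is $\det\varepsilon$, so the formula also decides whether $\varepsilon$ is invertible.

From now on we take

$$Q(x,y)=-x_0y_0+\mathbf x\cdot\mathbf y+\lambda(x_0y_d-x_dy_0),\qquad \lambda>1,\qquad v=\frac1{\lambda^2-1}.\tag{3.3}$$

Then $h=\omega^2-|\mathbf k|^2$ and $\det Q=1/v$. The inverse of $Q$ is the identity on the indices $1,\dots,m$. On the indices $(0,d)$ it is

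$$R=v\begin{pmatrix}1&-\lambda\\ \lambda&-1\end{pmatrix}.$$

The point of taking $\lambda>1$ is that $R_{00}$ becomes positive, so that $Q^{-1}$ is positive definite on the indices $0,1,\dots,m$.

*b. An explicit medium.*

**Theorem 2:**

*For every $d\ge2$ and $\lambda>\sqrt m$, the law*

$$C(F',F)=-(Q\wedge Q)(F',F)+\sum_{j=1}^m\Big(\frac1j-1\Big)E_j'E_j\tag{3.4}$$

*is strictly hyperbolic, with non-zero frequencies. Hence $\mathcal H$ has non-empty interior in every dimension.*

Proof: For $F=k\wedge a$ one has $E_j=\omega a_j-k_ja_0$. Therefore,

$$\beta_i^TQ^{-1}\alpha_j=\Big(\frac1j-1\Big)(\omega^2\delta_{ij}+vk_ik_j).$$

Insert this in (3.2) and multiply the $j$-th column by $j$. One finds that $\varepsilon$ is invertible and that

$$P=\det\big[(\omega^2-j|\mathbf k|^2)\delta_{ij}-v(j-1)k_ik_j\big]_{i,j\le m}.$$

When a matrix of rank one is added to a diagonal matrix, the determinant depends only on the diagonal entries of the two. The roots $\omega^2$ are therefore the eigenvalues of the symmetric matrix

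$$\operatorname{diag}(j|\mathbf k|^2)+yy^T,\qquad y_j=\sqrt{v(j-1)}\,k_j.$$

For $\mathbf k\ne0$ we have $|y|^2\le v(m-1)|\mathbf k|^2<|\mathbf k|^2$. By Weyl's inequalities, the $j$-th eigenvalue lies in $[\,j|\mathbf k|^2,(j+1)|\mathbf k|^2)$. The $2m$ roots $\omega$ are thus real, non-zero, and distinct. ∎

For $d=3$ and $\lambda=2$, the law (3.4) reads

$$D=\operatorname{diag}(1,\tfrac12,-3)\,E+2\,\mathbf e_z\times B,\qquad H=B-2\,\mathbf e_z\times E.\tag{3.5}$$

The magneto-electric terms are a pure skewon, and the dispersion law is

$$P=(\omega^2-|\mathbf k|^2)\,(\omega^2-2|\mathbf k|^2-\tfrac13k_y^2).$$

The real Fresnel surface is a sphere with an ellipsoid strictly inside it. Every nearby law also has two smooth, disjoint sheets.

For a law in $\mathcal S$, the eigenprojections of $L$ are bounded on the unit sphere. The propagators $e^{-itL(\mathbf k)}$ are then bounded uniformly in $t$ and $\mathbf k$. Thus the source-free initial-value problem is well posed in $L^2$, and its solutions neither grow nor decay in norm.

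Near (3.4), the full symbol $JN$ also has real semisimple eigenvalues of constant multiplicity. The standard local theory for such systems [**15**] therefore applies to smooth inhomogeneous or nonlinear media whose linearizations stay in that neighborhood.

*c. Nested light cones.* Let $d=3$, and let $h_1,h_2$ be quadratic forms of signature $(+,-,-,-)$ with $h_2(\tau)>0$. We call them *strictly nested* if $h_2(k)\ge0$ and $k\ne0$ imply $h_1(k)>0$.

**Theorem 3:**

*For every strictly nested pair there is a real law whose dispersion polynomial is proportional to $h_1h_2$.*

Proof: Two real quadratic forms in at least three variables with no common non-trivial zero have a definite linear combination [**16**]. They can therefore be diagonalized together. In a suitable basis, and up to positive factors, nesting gives

$$h_1=\omega^2-|\mathbf k|^2,\qquad h_2=h_1-\gamma_1k_1^2-\gamma_2k_2^2-\gamma_3k_3^2,\qquad\gamma_i>0.$$

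Apart from $\omega^2$, the right-hand side of (3.2) changes only by a constant factor under a change of basis. We may thus construct the law in this basis. By Lemma 2 with $r=1$, it suffices to arrange that $\beta^TQ^{-1}\alpha=h_2-h_1$. In the original basis, $\varepsilon$ will then be invertible because $h_1(\tau)h_2(\tau)\ne0$.

Put $p=(\omega,k_3)$ and $q=(k_1,k_2)$. For real $2\times2$ matrices $X,Y$, set

$$\mathsf A(F)=\sum X_{\mu j}F_{\mu j},\qquad \mathsf B(F)=\sum Y_{\mu j}F_{\mu j},\qquad \mu\in\{0,3\},\quad j\in\{1,2\}.$$

Then $\alpha=(-Xq,X^Tp)$ and $\beta=(-Yq,Y^Tp)$, so

$$\beta^TQ^{-1}\alpha=p^TXY^Tp+q^TY^TRX\,q.$$

It is therefore enough to solve $XY^T=G_1$ and $Y^TRX=G_2$, where

$$G_1=\begin{pmatrix}0&\sigma\\-\sigma&-\gamma_3\end{pmatrix},\qquad G_2=\begin{pmatrix}-\gamma_1&\sigma'\\-\sigma'&-\gamma_2\end{pmatrix},$$

and $\sigma,\sigma'$ are at our disposal. Taking $X=G_1(Y^T)^{-1}$ reduces this to the requirement that $RG_1$ be similar to $G_2$.

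The matrix $RG_1$ has trace $v(2\lambda\sigma+\gamma_3)$ and determinant $v\sigma^2$. Its trace equals that of $G_2$ when

$$\sigma=-\frac{\gamma_3+(\lambda^2-1)(\gamma_1+\gamma_2)}{2\lambda}.$$

With this choice, $v\sigma^2\to\infty$ as $\lambda\downarrow1$. Fix $\lambda$ so that $v\sigma^2>\frac14(\gamma_1+\gamma_2)^2\ge\gamma_1\gamma_2$, and put $\sigma'=\sqrt{v\sigma^2-\gamma_1\gamma_2}$. The two matrices now have the same pair of non-real eigenvalues, so they are similar over $\mathbb R$. ∎

In particular, the *isotropic* birefringence $(\omega^2-|\mathbf k|^2)(\omega^2-2|\mathbf k|^2)$ arises from a real, local, dispersionless law.

*d. The necessity of the skewon.*

**Theorem 4:**

*A strictly hyperbolic law that is skewon-free exists if and only if $d\in\{2,4,8\}$. The same is true with "of positive energy" in place of "skewon-free."*

Proof: Let $d\ge3$. In either case, Lemma 1 expresses $TS^m$ as a sum of $m$ bundles of eigenlines. These are trivial, since $S^m$ is simply connected. The only parallelizable spheres of positive dimension are $S^1$, $S^3$, and $S^7$ [**17**], so $d=4$ or $8$.

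Conversely, let $d\in\{2,4,8\}$. Let $I_1,\dots,I_m$ be left multiplication by the imaginary units of the complex numbers, quaternions, or octonions. Define 2-forms $\Omega_j$ by $\Omega_j\cdot(x\wedge y)=I_jx\cdot y$. The law

$$D=E,\qquad H=B+\sum_j j\,(\Omega_j\cdot B)\,\Omega_j$$

is skewon-free and has positive energy. For $|\mathbf k|=1$, the $I_j\mathbf k$ are an orthonormal basis of $\mathbf k^\perp$. The wave equations give

$$\omega^2D=D+\sum_j j\,(I_j\mathbf k\cdot D)\,I_j\mathbf k .$$

The roots are therefore $\pm\sqrt{1+j}$, $j=1,\dots,m$. ∎

When $d=3$, the absence of optic axes has a definite cost. Since $S^2$ has no field of tangent lines, $D$ must vanish somewhere on each bundle of eigenlines. There, (2.4) gives $u\cdot Nu=\omega\,b(u,u)=0$. Thus each sheet carries a wave of zero energy.

**4. Media with positive energy.** From now on $d=3$ and $C\in\mathcal P$.

*a. Optic axes as flat pencils.* Orient the plane bundle $U$, give it the metric $b$, and let $I$ be its rotation through a right angle. Write

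$$L|_U=c+S+\theta I,$$

where $c$ and $\theta$ are functions on $S^2$, and $S$ is symmetric and traceless, with eigenvalues $\pm|S|$. Let $F_1,F_2$ be the fields of an oriented orthonormal basis of $U$. Then (2.1) and (2.4) give

$$\theta=C_-(F_1,F_2).\tag{4.1}$$

The eigenvalues on $U$ are $c\pm\sqrt{|S|^2-\theta^2}$, and the other two follow from $L(-\mathbf k)=-L(\mathbf k)$. Hence

$$C\in\mathcal H\iff|\theta|\le|S|\ \text{ on }S^2.\tag{4.2}$$

Since $U\cong TS^2$, the section $S$ lies in a plane bundle of Euler number $\pm4$, so it has zeros. If $C$ is hyperbolic, $L|_U$ is scalar at each zero. The solutions of (2.2) for $k=c\tau+\mathbf k$ then form a two-dimensional space $\ell\subset k\wedge\Lambda^1$.

In the projective space of covectors, $\ell$ is a flat pencil of lines through the point $[k]$; equivalently, it is a line on the Klein quadric. We call it a *wave pencil* with *vertex* $[k]$. Distinct zeros of $S$ give distinct vertices.

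**Lemma 3:**

*Wave pencils with distinct vertices satisfy $\ell_i\cap\ell_j=0$, and no three vertices are collinear.*

Proof: Every real line contains a point with $\omega=0$, and $P\neq0$ there by Lemma 1. Hence the Fresnel surface contains no real line.

A non-zero element of $\ell_i\cap\ell_j$ would solve (2.2) all along the line that joins the two vertices, since those equations are linear in $k$. That line would lie on the surface. Also, $P$ vanishes to second order at each vertex, so three collinear vertices would make the quartic $P$ vanish on their line. ∎

*b. The neighborhood of a crystal.* Call a skewon-free law $C_0\in\mathcal P$ *biaxial* if $S$ has exactly four zeros, all non-degenerate.

The ordinary biaxial crystal is an example. There $H=B$ and $E=\operatorname{diag}(\nu_1,\nu_2,\nu_3)D$, with $\nu_1>\nu_2>\nu_3>0$. For unit $\mathbf k$, its two values of $\omega^2$ differ by the classical expression

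$$|\mathbf k\times\mathbf n_+|\,|\mathbf k\times\mathbf n_-|,\qquad\mathbf n_\pm=(\sqrt{\nu_1-\nu_2},\,0,\,\pm\sqrt{\nu_2-\nu_3}).$$

Thus $|S|$ is comparable to the distance from four points.

**Theorem 5:**

*Near a biaxial law $C_0$, the set $\mathcal H$ is a smooth manifold of dimension 32. Its tangent space at $C_0$ consists of the variations whose skewon vanishes on each of the four wave pencils. Each nearby symmetric part admits an 11-dimensional manifold of small skewons that keep the law hyperbolic. For all of these laws, the propagators $e^{-itL(\mathbf k)}$ are uniformly bounded.*

Proof: The objects $U$, $S$, and $\theta$ depend smoothly on $(C,\mathbf k)$. For $C$ near $C_0$, the section $S$ has exactly four zeros $\mathbf k_i(C)$, which depend smoothly on $C$. Moreover, $|S|$ is at least a fixed positive multiple of the distance from them. The function $\theta$ is small in the $C^1$ norm, because it vanishes identically for $C_0$.

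Put $f_i(C)=\theta(\mathbf k_i(C))$. By (4.2), hyperbolicity implies $f_1=\dots=f_4=0$. Conversely, these four equations imply $|\theta|\le\frac12|S|$. That gives hyperbolicity. It also bounds the eigenprojections

$$\tfrac12\Big[1\pm(S+\theta I)\big/\sqrt{|S|^2-\theta^2}\Big],$$

and hence the propagators.

Since $C_0$ has no skewon, (4.1) gives

$$df_i(\delta C)=\delta C_-(F_1^i,F_2^i),$$

where $F_1^i,F_2^i$ is a basis of $\ell_i$. By the implicit function theorem, it remains to show that the four tensors $\pi_i=F^i_1\otimes F^i_2-F^i_2\otimes F^i_1$ are linearly independent.

Apply the linear map $\Lambda^2\otimes\Lambda^2\to\Lambda^1\otimes\Lambda^3$ that is given by

$$(x\wedge y)\otimes G\mapsto x\otimes(y\wedge G)-y\otimes(x\wedge G).$$

If $F_1^i=k_i\wedge a_1$ and $F_2^i=k_i\wedge a_2$, it takes $\pi_i$ to $-2k_i\otimes s_i$, where $s_i=k_i\wedge a_1\wedge a_2\ne0$. A relation among the $\pi_i$ therefore gives $\sum x_i\,k_i\otimes s_i=0$.

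If the $k_i$ are independent, all $x_i$ vanish. Otherwise, Lemma 3 shows that the $k_i$ satisfy just one relation, and that it involves all four of them. Then either all $x_i$ vanish, or all $s_i$ are proportional. In the latter case, the four pencils lie in the exterior square of a single three-dimensional space. That square has dimension three, so the pencils would intersect, contrary to Lemma 3. ∎

*c. The dimension of the hyperbolic set.* We now treat all laws of positive energy, including those whose optic axes are degenerate or not isolated.

**Theorem 6:**

*The semialgebraic set $\mathcal H\cap\mathcal P$ has dimension exactly 32.*

Proof: Theorem 5 gives the lower bound. For the upper bound, note that an isolated zero of $S$ with $dS\ne0$ has index $0$ or $\pm1$. Indeed, in suitable coordinates $S$ is $(x,y)\mapsto(x,g(x,y))$, and the index is read off from the signs of $g(0,y)$. Since the Euler number is $\pm4$, either $S$ has a zero with $dS=0$, or it has at least four zeros.

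In each case we attach geometric data to $C$. For fixed data, $C$ lies in a linear subspace. We bound the dimension by adding the dimension of that subspace to the number of parameters in the data.

*Case 1: A zero with $dS=0$.* By (4.2), $d\theta=0$ there as well. Thus $L|_U-c$ vanishes to second order.

Let $k$ be the vertex, and let $K',K\subset\mathbb R^3$ be the two-dimensional left and right kernels of $C_s(k)$. Extend $c$ homogeneously of degree one. The tangent hyperplane of $\omega=c(\mathbf k)$ at $k$ contains $k$, so it meets the spatial covectors in a plane $\Delta$.

Take a curve $k_s$ on that hypersurface through $k$, with velocity $\delta\in\Delta$. Take a smooth section $u_s$ of $U$ along it, and put $a_s=E_s/\omega_s$. The wave equations hold up to $O(s^2)$, so $C_s(k_s)a_s=O(s^2)$. Differentiating and pairing with $K'$ gives

$$C(\delta\wedge a',k\wedge a)+C(k\wedge a',\delta\wedge a)=0\qquad(\delta\in\Delta,\ a'\in K',\ a\in K).\tag{4.3}$$

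Decompose $C$ into four blocks according to $\Lambda^2=(k\wedge\mathbb R^3)\oplus\Lambda^2\mathbb R^3$. Prescribing the two kernels imposes 8 linear conditions on the first diagonal block. Equations (4.3) involve only the two off-diagonal blocks, one in each term.

If $\Delta\ne K'$, then $\Delta\wedge K'=\Lambda^2\mathbb R^3$, and the first term shows that (4.3) has rank at least 6. The second term does the same if $\Delta\ne K$. The data $([k],K,K',\Delta)$ have 9 parameters, so the dimension is at most $9+36-14=31$.

If $\Delta=K=K'$, the rank is at least 2 and there are 5 parameters. The dimension is again at most $5+36-10=31$.

*Case 2: Four wave pencils $\ell_1,\dots,\ell_4$.* A flat pencil depends upon 5 parameters, including its vertex. The law $C$ annihilates each of the six-dimensional spaces $(k_i\wedge\Lambda^1)\otimes\ell_i$. It therefore lies in a linear space of dimension $12+\rho$, where $\rho$ is the dimension of the space of relations

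$$t_1+t_2+t_3+t_4=0,\qquad t_i\in(k_i\wedge\Lambda^1)\otimes\ell_i.$$

Suppose first that the $k_i$ are independent. Write $t_i=\sum_{j\ne i}(k_i\wedge k_j)\otimes f_{ij}$ with $f_{ij}\in\ell_i$. A relation gives $f_{ij}=f_{ji}\in\ell_i\cap\ell_j=0$. Thus $\rho=0$, and the dimension is at most $20+12=32$.

Otherwise, the $k_i$ span a three-dimensional space $\Pi$, and the data have 19 parameters. By Lemma 3, we may scale the $k_i$ so that their only relation is $\sum k_i=0$. Choose $n\notin\Pi$, and write

$$t_i=(k_i\wedge n)\otimes f_i+t_i',\qquad f_i\in\ell_i,\quad t_i'\in(k_i\wedge\Pi)\otimes\ell_i.$$

A relation forces all $f_i$ to be equal, and hence zero.

Now identify $\Lambda^2\Pi$ with $\Pi^*$. Then $t_i'$ is a linear map $\Pi\to\ell_i$ that annihilates $k_i$. Let $\mathcal R$ be the kernel of the sum map $\bigoplus\ell_i\to\Lambda^2$. Let $\mathcal R_i\subset\mathcal R$ be the subspace whose $i$-th component vanishes, and put $r_i=\dim\mathcal R_i$. A relation is precisely a linear map $\Pi\to\mathcal R$ that takes each $k_i$ into $\mathcal R_i$. Hence

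$$\rho=\sum r_i-\dim\sum\mathcal R_i .$$

By Lemma 3, $\mathcal R_i\cap\mathcal R_j=0$ for $i\neq j$. Thus $\mathcal R_i$ projects injectively into each $\ell_j$ with $j\ne i$, and $r_i\le2$. Numbering the pencils so that $r_1\ge r_2\ge r_3\ge r_4$, we obtain $\rho\le r_3+r_4\le4$. There are three possibilities.

* If $\rho=0$, the dimension is at most $19+12=31$.
* If $\rho=1$ or $2$, some three pencils fail to span $\Lambda^2$. For fixed vertices, this is a proper algebraic condition on the pencils, since $k_1\wedge\langle k_2,n\rangle$, $k_2\wedge\langle k_3,n\rangle$, and $k_3\wedge\langle k_1,n\rangle$ do span. The dimension is at most $18+14=32$.
* If $\rho=3$ or $4$, then $r_1=r_2=2$, so $\ell_1$ and $\ell_2$ lie in $\ell_3\oplus\ell_4$. The Klein quadric contains no projective 3-space, so it cuts this one in a quadric surface. The lines on such a surface depend upon at most two parameters. The data thus have at most $10+2+2$ parameters, and the dimension is at most $14+16=30$. ∎

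**5. Summary.** Table 1 collects the correspondences that were used or established in four dimensions.

Table 1. Hyperbolic media and their geometry

| **Electromagnetism** | **Geometry** |
|---|---|
| Hyperbolicity that survives all small changes of the law | Two smooth nested sheets, with no real singular point |
| Two strictly nested light cones | Pair of quadrics, always realized by a real law |
| Optic axis of a hyperbolic medium of positive energy | Flat pencil of wave fields; i.e., a line on the Klein quadric |
| Infinitesimal skewon admitted by a biaxial crystal | Alternating form that vanishes on four skew lines of the Klein quadric |

The hyperbolic laws thus form a set of dimension 21 when the skewon vanishes, 32 when only positive energy is required, and 36 in general.

We have determined the interior of the hyperbolic set, but not all of its boundary strata. The four-dimensional media without optic axes necessarily have indefinite energy, and we make no claim that a passive material realizes them.
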